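\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}

\begin{document}

\title[On the characterization of convolution equivalent densities]
{On the characterization of directional convolution equivalent densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaleta and Ponikowski that, for an almost radial
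decreasing density $f$ on $\R^d$ which is convolution equivalent in one direction, the
contribution of two large jumps to $f^{2\star}$ is uniformly small relative to $f$.
The proof lets the cut-off radius and the spatial variable go to infinity together, and
applies Fatou's lemma once. It also shows that one-sided asymptotic assumptions are enough
and that the profile of $f$ need not be monotone.

\bigskip
\noindent
2020 {\it MS Classification}: 60E05, 60G50, 26B99.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{Motivation, basic definition and earlier results}
Kaleta and Ponikowski \cite{KP} characterized directional convolution equivalence by a
uniform integral condition. Kaleta and Sztonyk \cite{KSz} had shown that this condition is
sufficient, and the main theorem of \cite{KP} says that it is necessary. That theorem is the
basis of the results on compound Poisson and infinitely divisible densities in
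\cite[Theorems 1.6 and 1.7]{KP}. The purpose of this note is to give it a simpler proof.

A \emph{density} is a non-negative integrable function on $\R^d$, $d \geq 1$, with positive
integral. We write $f^{2\star}(x)=\int_{\R^d} f(x-y)f(y)\,dy$. The symbol $\asymp$ means that
the ratio of the two sides stays between two positive constants, and `decreasing' means
non-increasing.

\begin{definition}[{\cite[Definition 1.1]{KP}}]
Fix a unit vector $\theta \in \R^d$ and a number $\gamma \geq 0$. The class
$\mathscr{S}_d(\theta,\gamma)$ of \emph{convolution equivalent densities in the direction
$\theta$} consists of the densities $f$ such that $f(t\theta)>0$ for all large $t$,
\begin{equation}\label{eq:c1}
\lim_{t\to\infty}\frac{f(t\theta-y)}{f(t\theta)} = e^{\gamma(\theta\cdot y)},
\quad y \in \R^d,
\end{equation}
and
\begin{equation}\label{eq:c2}
\lim_{t\to\infty}\frac{f^{2\star}(t\theta)}{f(t\theta)} = 2h(\theta)<\infty,
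\quad \text{where} \quad h(\theta):=\int_{\R^d} e^{\gamma(\theta\cdot y)}f(y)\,dy.
\end{equation}
\end{definition}

Two one-dimensional results are close to our argument. Asmussen, Foss and Korshunov
\cite[Proposition 6]{AFK} showed that a long-tailed probability density on the half-line is
subexponential exactly when $\int_{r(t)}^{t-r(t)} f(t-y)f(y)\,dy=o(f(t))$ for every cut-off
$r(t)\to\infty$ with $r(t)<t/2$. Their proof chooses a cut-off for which $f(t-y)/f(t)\to 1$
uniformly in $|y|\leq r(t)$. Foss and Korshunov \cite[Lemma 7 and the proof of Theorem 7]{FK}
used Fatou's lemma to bound convolution tails from below, under a one-sided version of
\eqref{eq:c1}. We combine the moving cut-off of \cite{AFK} with the use of Fatou's lemma
in \cite{FK}. As a result, no uniformity in \eqref{eq:c1} has to be established, not even a
local bound on the ratio.

\subsection*{Presentation of the results and discussion}
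Let $A \geq 1$. A function $g:[A,\infty)\to(0,\infty)$ is a \emph{profile of $f$ on
$[A,\infty)$} if $f(x)\asymp g(|x|)$ for $|x|\geq A$. When such a comparison holds for all
$x \neq 0$ with a decreasing $g:(0,\infty)\to(0,\infty)$, the density $f$ is called
\emph{almost radial decreasing}. For a density with a profile on $[A,\infty)$, and for
$|x|, r \geq A$, put
$$
I(x,r):=\int_{\substack{|x-y|>r\\ |y|>r}}\frac{f(x-y)f(y)}{f(x)}\,dy,
\qquad
K_f^A(r):=\sup_{|x|\geq A} I(x,r),
$$
and let $K_f:=K_f^1$. The following is \cite[Theorem 1.3]{KP}, with the same hypotheses and
conclusion.

\begin{theorem}\label{th:main}
If $f\in\mathscr{S}_d(\theta,\gamma)$ has a decreasing profile on $[A,\infty)$ for some
$A \geq 1$, then
\begin{equation}\label{eq:K}
\lim_{r\to\infty}K_f^A(r)=0.
\end{equation}
In particular, $\lim_{r\to\infty}K_f(r)=0$ for every almost radial decreasing
$f\in\mathscr{S}_d(\theta,\gamma)$.
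\end{theorem}

The only earlier proof that we know of is the one in \cite[Section 2]{KP}. After a reduction
to the ray $x=t\theta$, it takes the limits in $t$ and in $r$ one after the other, which
requires three further steps.
\begin{itemize}
\item[(1)] For fixed $r$, the limit of $I(t\theta,r)$ is computed by dominated convergence,
with a majorant built from the profile and \eqref{eq:c1}; see \cite[Lemma 2.1(a)]{KP}.
\item[(2)] Bounded $t$ are treated by the continuity of the convolution of an integrable
function with a bounded one, and by Dini's theorem; see \cite[Lemma 2.1(b)]{KP}.
\item[(3)] The two ranges are joined by choosing $\varepsilon$, then $r_0$, then $t_0$.
\end{itemize}
We keep from that proof the reduction to the ray and the standard splitting of
$f^{2\star}$ into three parts, but none of the steps (1)--(3) is needed. For $|x|\leq 2r$,
monotonicity bounds $I(x,2r)$ by a tail integral of $f$; this bound occurs, for other
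purposes, in the proofs of \cite[Lemmas 3.1 and 3.6]{KP}. For $|x|>2r$, the point $x$ goes
to infinity along with $r$. On the ray, Fatou's lemma then shows that the balls of radius
$r$ around $0$ and $x$ already account for the whole limit $2h(\theta)$ in \eqref{eq:c2},
so nothing is left for $I(x,r)$.

The complete proof is in Section \ref{sec:proof}, and it does not depend on the rest of the
note. In Section \ref{sec:appl} we add the known converse, due to \cite{KSz}, so that the
whole characterization \cite[Corollary 1.4]{KP} is proved here.

\begin{corollary}\label{cor:char}
Let $f$ be a density which has a decreasing profile on $[A,\infty)$ and satisfies
\eqref{eq:c1}. Then \eqref{eq:c2} and \eqref{eq:K} are equivalent.
\end{corollary}

Since our proof needs no majorant, it works under weaker assumptions.

\begin{proposition}\label{prop:weak}
Let $f$ be a density with a profile on $[A,\infty)$ which is bounded, and bounded away from
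zero on bounded intervals. Suppose that, for some unit vector $\theta$ and some
$\gamma \geq 0$,
\begin{equation}\label{eq:onesided}
\liminf_{t\to\infty}\frac{f(t\theta-y)}{f(t\theta)}\geq e^{\gamma(\theta\cdot y)}
\ \ \text{for a.e.\ } y,
\qquad
\limsup_{t\to\infty}\frac{f^{2\star}(t\theta)}{f(t\theta)}\leq 2h(\theta)<\infty.
\end{equation}
Then \eqref{eq:K} holds.
\end{proposition}

Example \ref{ex:osc} gives, in every dimension, a density which is covered by this
proposition and has no decreasing profile.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
As $f$ has a decreasing profile, there is a constant $c \geq 1$ such that
\begin{equation}\label{eq:mono}
f(u)\leq c f(v) \quad \text{whenever} \quad |u|\geq|v|\geq A.
\end{equation}
Let $r\geq A$ and $t=|x|\geq A$. If $t\leq 2r$, then $f(x-y)\leq cf(x)$ in the integral
$I(x,2r)$. If $t>2r$, substitute $y=Uz$, where $U$ is an orthogonal map with $U(t\theta)=x$.
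Then $|y|=|z|$ and $|x-y|=|t\theta-z|$, so \eqref{eq:mono}, applied to each of the three
values of $f$, gives $I(x,2r)\leq I(x,r)\leq c^3 I(t\theta,r)$. Hence
\begin{equation}\label{eq:bound}
K_f^A(2r)\leq c\int_{|y|>2r}f(y)\,dy+c^3\sup_{t>2r}I(t\theta,r).
\end{equation}

The first term tends to $0$ as $r\to\infty$, because $f$ is integrable. For the second, it is
enough to show that $I(t_n\theta,r_n)\to0$ whenever $A \leq r_n\to\infty$ and $t_n>2r_n$.
For $t>2r$ the closed balls of radius $r$ around $0$ and $t\theta$ are disjoint, and the map
$y\mapsto t\theta-y$ exchanges them. Therefore
\begin{equation}\label{eq:split}
I(t\theta,r)=\frac{f^{2\star}(t\theta)}{f(t\theta)}
-2\int_{\R^d}\I_{\{|y|\leq r\}}\frac{f(t\theta-y)}{f(t\theta)}f(y)\,dy,
\end{equation}
where all terms are finite, since $f$ is integrable and is bounded on $\{|u|\geq A\}$.
Along $(t_n,r_n)$ the non-negative integrand in \eqref{eq:split} converges pointwise to
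$e^{\gamma(\theta\cdot y)}f(y)$, by \eqref{eq:c1}. Thus \eqref{eq:c2} and Fatou's lemma yield
$$
0\leq\limsup_{n\to\infty}I(t_n\theta,r_n)\leq 2h(\theta)-2h(\theta)=0.
$$
This proves \eqref{eq:K}. The last assertion of the theorem is the case $A=1$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Direct consequences of the argument}

\begin{proof}[Proof of Corollary \ref{cor:char}]
In view of Theorem \ref{th:main}, we only have to derive \eqref{eq:c2} from \eqref{eq:K}.
Fix $r\geq A$ with $K_f^A(r)<\infty$, and put
$h_r:=\int_{|y|\leq r}e^{\gamma(\theta\cdot y)}f(y)\,dy<\infty$. For $|y|\leq r$ and $t>2r$,
\eqref{eq:mono} gives
$$
\frac{f(t\theta-y)}{f(t\theta)}\leq c\,\frac{f(t\theta-r\theta)}{f(t\theta)},
$$
and the right-hand side has a finite limit as $t \to \infty$, by \eqref{eq:c1}. By dominated
convergence, the integral in \eqref{eq:split} tends to $h_r$. Since
$0 \leq I(t\theta,r)\leq K_f^A(r)$, we obtain
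$$
2h_r\leq\liminf_{t\to\infty}\frac{f^{2\star}(t\theta)}{f(t\theta)}
\leq\limsup_{t\to\infty}\frac{f^{2\star}(t\theta)}{f(t\theta)}
\leq 2h_r+K_f^A(r).
$$
The two middle terms are therefore finite, and they do not depend on $r$. As $r\to\infty$, we
have $h_r\uparrow h(\theta)$ and $K_f^A(r)\to0$. So both terms equal $2h(\theta)$, which is
\eqref{eq:c2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
The inequality in \eqref{eq:mono} still holds for $|u|=|v|\geq A$, and this is all that was
used to get $I(x,r)\leq c^3I(|x|\theta,r)$. Moreover, for every $r \geq A$,
$$
M_r:=\sup\big\{f(u)/f(v):\ |u|\geq A,\ A\leq|v|\leq2r\big\}<\infty.
$$
Separating $|x|\leq2r$ from $|x|>2r$, as in \eqref{eq:bound}, we find that
$$
K_f^A(R)\leq M_r\int_{|y|>R}f(y)\,dy+c^3\sup_{t>2r}I(t\theta,r),\quad R\geq r\geq A.
$$
The application of Fatou's lemma to \eqref{eq:split} needs only \eqref{eq:onesided}, so the
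last supremum again tends to $0$ as $r \to \infty$. Now let $R\to\infty$ and then
$r\to\infty$.
\end{proof}

\subsection{An example}
On the half-line, a subexponential density which is not almost decreasing was constructed by
Jiang, Wang, Cui and Chen \cite{JWCC}. The familiar device of an oscillating exponent gives a
radial example on $\R^d$.

\begin{example}\label{ex:osc}
Let $\beta=d+3$, $k=2\beta+2$ and $f(x)=g(|x|)$, where
$$
g(s)=s^{-\beta+\sin^2(k\log\log s)} \ \ \text{for } s\geq e,
\qquad g(s)=e^{-\beta} \ \ \text{for } 0 \leq s<e.
$$
Then $s^{-\beta}\leq g(s)\leq s^{1-\beta}$ for $s\geq e$, so $f$ is a density. The continuous
function $\ell(u)=\log g(e^u)$ is constant for $u\leq1$, and
$$
\ell'(u)=-\beta+\sin^2(k\log u)+k\sin(2k\log u),\quad u>1.
$$
We have $\ell'(u)\geq1$ whenever $u>1$ and $\sin(2k\log u)\geq1/2$, hence on arbitrarily long
intervals. Thus \eqref{eq:mono} fails for all $c$ and $A$, and $f$ has no decreasing profile.

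On the other hand, $\ell$ is Lipschitz with constant $L=\beta+k$. This gives \eqref{eq:c1}
with $\gamma=0$ for every $\theta$. By symmetry,
$$
\frac{f^{2\star}(t\theta)}{f(t\theta)}
=2\int_{|y|<|t\theta-y|}\frac{f(t\theta-y)f(y)}{f(t\theta)}\,dy .
$$
Let $t\geq e$. On the domain of integration we have $|t\theta-y|>t/2$. Where
$|t\theta-y|\leq2t$, the integrand is at most $2^Lf(y)$. Elsewhere $|t\theta-y|>|y|>t$, and
the integrand is at most $|y|^{2-2\beta}t^{\beta}\leq|y|^{-d-1}\I_{\{|y|>e\}}$. Dominated
convergence now gives \eqref{eq:c2}. Hence $f\in\mathscr{S}_d(\theta,0)$, and $f$ satisfies
the assumptions of Proposition \ref{prop:weak} with $A=1$.
\end{example}

\end{document}
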